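\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Cpl}{Cpl}

\begin{document}
\title[Robust random walks under moment constraints]{The scaling limits of distributionally robust random walks under moment constraints}
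\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walk which may choose the law of each step in a Wasserstein ball is known to converge to a L\'evy process with uncertain drift. We determine the limit when the steps must keep the mean of the baseline, be martingale perturbations of it, or match higher moments. There is a phase transition at the Wasserstein order $p=2$. With fixed mean, the limit has uncertain volatility if $p>2$ and uncertain jumps if $p<2$, while for $p=2$ its triplets fill a ball of a transport metric which involves both. For $p\le2$ the uncertainty thus remains nonparametric, and this is exactly the range in which the limit never depends on how the baseline is discretized. Convergence holds for the sets of laws on Skorokhod space. It rests on a necessary and sufficient Donsker-type theorem for arbitrary ambiguity sets.
\end{abstract}

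\maketitle

\section{Introduction and main results}

The triplet of a L\'evy process is seldom known exactly. A common remedy, going back to Peng's $G$-Brownian motion \cite{peng}, is to let it vary in a prescribed set, see \cite{DKN,NN}. In discrete time there is no need to choose a parametrization, since one can allow each step to have any law in a Wasserstein ball around a baseline. Bartl, Eckstein and Kupper \cite{BEK} connected the two approaches. For time step $h$ and radius $\delta h$, they showed that the worst case expectations converge to those of the baseline with an uncertain drift of size $\delta$.

Often, however, the drift is the one thing which is known, for instance under a pricing measure. Three questions were left open in \cite{BEK}. What is the limit if the perturbation has to preserve the mean, or has to be a martingale? What happens if the baseline only approximates a L\'evy process? Do the laws on path space converge? We answer all three. One might expect that fixing the mean simply turns drift uncertainty into volatility uncertainty. This is true only for Wasserstein orders $p>2$. In particular, it fails for the quadratic distance, even around a Brownian motion.

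Throughout, $h$ tends to zero along a fixed sequence and $p\in(1,\infty]$. Let $L$ be an integrable L\'evy process in $\R^d$ with triplet $(a,\Sigma,\Pi)$, where $a=E[L_1]$, $\Sigma$ is the Gaussian covariance and $\Pi$ the L\'evy measure. The baseline step $X$ has law $\mu_h$, and we only assume that
\[ \mu_h^{\ast\lfloor1/h\rfloor}\to\Law(L_1)\quad\text{weakly}. \]
Examples are $\mu_h=\Law(L_h)$ and, if $L$ is a Brownian motion, the binomial walk. For a radius $r_h>0$, let $\cU_h$ be the set of laws of $X+D$, where $D$ is any random vector with $\|D\|_{L^p}\le r_h$ which satisfies a given one of the following constraints:
\begin{itemize}
\item[(free)] no constraint, so that $\cU_h$ is the $p$-Wasserstein ball around $\mu_h$;
\item[(mean)] $E[D]=0$;
\item[(mart)] $E[D\,|\,X]=0$;
\item[(mom)] $X+D$ and $X$ have the same moments up to order $m$. Here $2\le m<p<\infty$, and we take $\mu_h=\Law(L_h)$ with $E[|L_1|^p]<\infty$.
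\end{itemize}
Thus every order $m<p$ is covered. These are the moments which are continuous for the $p$-Wasserstein distance.

A \emph{robust random walk} is a process $Y$ with $Y_0=0$, constant on the intervals $[kh,(k+1)h)$, such that for some filtration $(\mathcal G_k)$ to which $(Y_{kh})$ is adapted,
\[ \Law(Y_{(k+1)h}-Y_{kh}\,|\,\mathcal G_k)\in\cU_h\quad\text{a.s. for all }k. \]
Let $\cR_h$ be the set of laws of these processes on the Skorokhod space $D([0,\infty);\R^d)$. The worst case expectation over one step is
\[ S_hf(x):=\sup_{\nu\in\cU_h}\int f(x+y)\,\nu(dy). \]

To describe the limits, we identify a L\'evy process $L'$ and its triplet with its generator at the origin,
\[ \ell(f):=\lim_{t\downarrow0}t^{-1}\big(E[f(L'_t)]-f(0)\big),\qquad f\in C_b^\infty(\R^d). \]
For a set $\Theta$ of generators, put
\[ \sA f(x):=\sup_{\ell\in\Theta}\ell\big(f(x+\cdot)\big). \]
Let $\fP(\Theta)$ be the set of laws under which the canonical process $Z$ starts in zero and $f(Z_t)-\int_0^t\sA f(Z_s)\,ds$ is a supermartingale for all $f\in C_b^\infty(\R^d)$. This is the nonlinear L\'evy process with triplets in $\Theta$. By It\^o's formula it contains every semimartingale law whose differential characteristics stay in $\Theta$, as considered in \cite{NN}.

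We also need distances between triplets. The Bures distance $\mathcal B(\Sigma,\Sigma')$ is the least value of $\|G'-G\|_{L^2}$ over centered, jointly Gaussian $G,G'$ with covariances $\Sigma,\Sigma'$. For L\'evy measures, set
\[ \cW_p(\Pi,\Pi'):=\inf_{N\in\Cpl(\Pi,\Pi')}\Big(\int|y|^p\,N(dx,dy)\Big)^{1/p}, \]
and let $\cW_p^{\rm mart}(\Pi,\Pi')$ be the same infimum over martingale couplings.\footnote{$\Cpl(\Pi,\Pi')$ consists of the measures $N$ on $\R^{2d}\setminus\{0\}$ whose images under $(x,y)\mapsto x$ and $(x,y)\mapsto x+y$ agree with $\Pi$ and $\Pi'$ on $\R^d\setminus\{0\}$. A jump $x$ is thus replaced by $x+y$, and jumps may be created or removed. We call $N$ a martingale coupling if $\int1_B(x)\,y\,N(dx,dy)=0$ for all Borel sets $B$ bounded away from zero.} In the case (mean) with $p>2$, we assume that $X/\sqrt h$ converges in law to some $\xi$. This always holds along a subsequence, and for $\mu_h=\Law(L_h)$ it holds with $\xi\sim N(0,\Sigma)$.

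\begin{theorem}[Donsker limits]\label{thm:main}
Let $\theta=1$ for {\rm(free)}, $\theta=1/\min\{p,2\}$ for {\rm(mean)} and {\rm(mart)}, and $\theta=1/p$ for {\rm(mom)}. Suppose that $r_h/h^\theta\to\delta\in[0,\infty]$.
\begin{enumerate}[(a)]
\item If $0<\delta<\infty$, then $\cR_h\to\fP(\Theta)$ in the Hausdorff distance induced by the Prokhorov metric. Here $\Theta$ is the set of triplets $(a',\Sigma',\Pi')$ of integrable L\'evy processes $L'$ given by the following table, with $a'=a$ in all rows but the first.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|l}
\text{\rm(free)}&&|a'-a|\le\delta,\quad\Sigma'=\Sigma,\quad\Pi'=\Pi\\ \hline
\text{\rm(mean)}&p<2&\Sigma'=\Sigma,\quad\cW_p(\Pi,\Pi')\le\delta\\
&p=2&\mathcal B(\Sigma,\Sigma')^2+\cW_2(\Pi,\Pi')^2\le\delta^2\\
&p>2&\Pi'=\Pi,\quad\Sigma'=\Sigma+\Cov(\xi+\eta)-\Cov(\xi)\\
&&\text{for some }\eta\text{ with }E[\eta]=0,\ \|\eta\|_{L^p}\le\delta\\ \hline
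\text{\rm(mart)}&p<2&\Sigma'=\Sigma,\quad\cW_p^{\rm mart}(\Pi,\Pi')\le\delta\\
&p=2&\Sigma'\ge\Sigma,\quad\tr(\Sigma'-\Sigma)+\cW_2^{\rm mart}(\Pi,\Pi')^2\le\delta^2\\
&p>2&\Pi'=\Pi,\quad\Sigma'\ge\Sigma,\quad\tr(\Sigma'-\Sigma)\le\delta^2\\ \hline
\text{\rm(mom)}&&\cW_p(\Pi,\Pi')\le\delta,\\
&&L_1'\text{ and }L_1\text{ have the same moments up to order }m
\end{array}
\]
\item If $\delta=0$, then $\cR_h\to\{\Law(L)\}$.
\item If $\delta=\infty$ and the constraint is {\rm(free)}, {\rm(mean)} or {\rm(mart)}, then $S_h^{\lfloor t/h\rfloor}f\to\sup f$ pointwise, for all $t>0$ and $f\in\BUC(\R^d)$.
\end{enumerate}
\end{theorem}

Here $\BUC$ stands for bounded and uniformly continuous. The limiting worst case expectations can be computed from a nonlinear equation.

\begin{theorem}[Feynman-Kac]\label{thm:FK}
In case {\rm(a)}, for $f\in\BUC(\R^d)$ and $t\ge0$, the functions $S_h^{\lfloor t/h\rfloor}f$ converge uniformly to
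\[ \sS(t)f(x):=\max_{P\in\fP(\Theta)}E_P[f(x+Z_t)]. \]
The family $(\sS(t))_{t\ge0}$ is a sublinear contraction semigroup, and $u(t,x):=\sS(t)f(x)$ is the unique bounded, uniformly continuous viscosity solution of
\begin{equation}\label{eq:pde}
\partial_tu=\sA u\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=f.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:BM}
Let $L$ be a standard Brownian motion. Write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix and, for $p\le2$,
\[ \Lambda_pf(x):=\sup_{z\ne0}\frac{f(x+z)-f(x)-\nabla f(x)\cdot z}{|z|^p}. \]
Since $\cW_p(0,\Pi')^p=\int|z|^p\,\Pi'(dz)$ and $\Lambda_2f\ge\frac12\lambda_{\max}(\nabla^2f)^+$, the table gives
\[
\sA f=\begin{cases}
\frac12\Delta f+\delta^p\Lambda_pf&\text{(mean), }p<2\text{; (mart), }p\le2,\\[2pt]
\max\limits_{|\sigma-I|\le\delta}\big(\frac12\tr(\sigma\sigma^\top\nabla^2f)+(\delta^2-|\sigma-I|^2)\Lambda_2f\big)&\text{(mean), }p=2,\\[2pt]
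\frac12\Delta f+\frac12\delta^2\lambda_{\max}(\nabla^2f)^+&\text{(mart), }p>2.
\end{cases}
\]
For $p\le2$ the equation is therefore nonlocal, and the limit is not a $G$-Brownian motion. Its triplets include an infinite-dimensional ball of L\'evy measures, so the collapse to parametric uncertainty found in \cite{BEK} does not take place.

For (mart), a perturbation $\delta|\nabla^2u|$ at radius $\delta h^2$ was suggested in \cite{BEK}. By part (b), that radius leaves no uncertainty. The suggested term does appear under (mean) with $p=2$ and radius $\delta\sqrt h$, where $\sA f=\frac12\Delta f+\delta|\nabla^2f|+O(\delta^2)$. Under (mom), jump uncertainty survives for $m=2,3$. It disappears for $m\ge4$, because the fourth cumulants $\int z_i^4\,\Pi'(dz)$ must vanish.
\end{remark}

\begin{remark}
For $p\le2$, the limit depends on $(\mu_h)$ only through $L$. Under (mean) this fails for every $p>2$. Indeed, let $L$ be a standard Brownian motion in $\R$. For the binomial walk, $\eta=\delta\xi$ yields the variance $(1+\delta)^2$. For the Gaussian walk, H\"older's inequality bounds all variances by $1+2\delta\|\xi\|_{L^q}+\delta^2<(1+\delta)^2$, where $q<2$ is the exponent conjugate to $p$.
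\end{remark}

In the next section we first allow the $\cU_h$ to be arbitrary sets of probabilities. We show that $\cR_h$ converges to a compact set \emph{if and only if} the closed convex hulls of the sets $\{(\nu-\delta_0)/h:\nu\in\cU_h\}$ converge to a compact set of L\'evy generators, see Theorem \ref{thm:donsker}. No moment or small jump condition is needed. This matters for $p=2$, where the uniform smallness of small jumps assumed in \cite{NN} is violated. For singletons $\cU_h$ one recovers Skorokhod's invariance principle for triangular arrays.

\vspace{1em}
\noindent
{\bf Possible extensions and related literature.}
At the level of semigroups, the row (free) is the theorem of \cite{BEK}. It was extended to Markov baselines in \cite{FKN1} and to controlled ones in \cite{NNPS}. Two works are closest to the constrained problem. Blessing and Kupper \cite{BK} apply their central limit theorem to Wasserstein perturbations of a fixed law rescaled by $\sqrt h$, and obtain $G$-distributed limits. Fuhrmann, Kupper and Nendel \cite{FKN2} treat martingale transport penalties, and obtain perturbations of the generator by a function of the Hessian. For the corresponding semigroups, the rows with $p>2$ should be credited to these papers whenever their settings apply. The corrections found there are local. To our knowledge, the constrained rows with $p\le2$, the row (mom) and the convergence on path space are new. One-period expansions under such constraints are studied in \cite{BDOW,NS}.

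The distance $\cW_p$ between L\'evy measures is taken from Guillen, Mou and \'Swi\k{e}ch \cite{GMS}. The metric in the row (mean), $p=2$, was introduced by Kang and Lim \cite{KL} in their study of optimal Markovian couplings.

Sufficient conditions for the convergence of random walks under uncertainty were given by Dolinsky, Nutz and Soner \cite{DNS} for $G$-expectations, and by Hu, Jiang, Liang and Peng \cite{HJLP} for limits with stable jumps. For martingale problems under uncertainty see \cite{criens}. The mollification in Lemma \ref{lem:key} is an idea of Krylov \cite{krylov}.

We do not treat $p=1$, constraints of order $m\ge p$, or (mom) with $\delta=\infty$. In these cases moments can escape to infinity. We also do not study rates of convergence or state dependent baselines.

\section{General ambiguity sets and proof of main results}

Let $\|f\|_k$ be the maximum of the supremum norms of the derivatives of $f$ of order at most $k$, including $f$ itself. Denote by $\mathbb L$ the convex cone of all L\'evy generators on $\R^d$, with the norm
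\[ \|\ell\|:=\sup\{|\ell(f)|:f\in C_b^\infty(\R^d),\ \|f\|_3\le1\}. \]
For a probability $\nu$, the compound Poisson generator $\ell_{\nu,h}(f):=h^{-1}\int(f-f(0))\,d\nu$ belongs to $\mathbb L$. Fix a smooth, compactly supported $\chi\colon\R^d\to\R^d$ with $\chi(z)=z$ for $|z|\le1$ and $|\chi(z)|\le|z|$. We start by restating classical facts.

\begin{lemma}\label{lem:classical}
Let $\ell_n,\ell\in\mathbb L$ belong to the processes $L^n,L'$. Then $\|\ell_n-\ell\|\to0$ if and only if $\ell_n(f)\to\ell(f)$ for all $f\in C_b^\infty(\R^d)$, and this holds if and only if $L^n_1\to L'_1$ in law. The space $\mathbb L$ is complete and separable. Moreover, for probabilities $\nu_h$, every weak limit of $\nu_h^{\ast\lfloor1/h\rfloor}$ is infinitely divisible, and the limit is $\Law(L'_1)$ if and only if $\ell_{\nu_h,h}\to\ell$.
\end{lemma}
\begin{proof}
By \cite[Chapter VII]{JS} or \cite[Chapter 15]{kallenberg}, convergence in law of $L_1^n$ is equivalent to the convergence of $\ell_n(\chi_i)$, of $\ell_n(\chi_i\chi_j)$, and of the integrals against the L\'evy measures of all bounded continuous functions vanishing near zero. The same references show that weak limits of convolution powers are infinitely divisible, and that their convergence is characterized by this criterion applied to $\ell_{\nu_h,h}$.

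For $\|f\|_3\le1$, the functions $f-f(0)-\nabla f(0)\cdot\chi-\frac12\chi\cdot\nabla^2f(0)\chi$ are equi-Lipschitz and bounded by $C(|z|^3\wedge1)$. Hence the criterion implies norm convergence. Conversely, testing with $e^{iu\cdot z}$ shows that pointwise convergence implies convergence in law, and that the characteristic exponents of a Cauchy sequence converge locally uniformly. Completeness then follows from L\'evy's continuity theorem. Separability holds since the topology is that of weak convergence.
\end{proof}

Until further notice, $\cU_h$ is an arbitrary nonempty set of probabilities on $\R^d$, and $\cR_h$ and $S_h$ are defined as before. The set $\cR_h$ is convex, since an initial coin toss can be included in $\mathcal G_0$. Put
\[ \Theta_h:=\overline{\operatorname{conv}}\{\ell_{\nu,h}:\nu\in\cU_h\}. \]
Convergence of sets always refers to the Hausdorff distance. Nonempty sets $A_h$ in a separable metric space are called \emph{asymptotically compact} if, along any subsequence, any choice of points in $A_h$ has a convergent subsequence. In that case a subsequence of $(A_h)$ converges to a nonempty compact set: Kuratowski's selection theorem provides a limit in his sense, and asymptotic compactness makes the limit compact and the convergence uniform.

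Let $\Theta\subset\mathbb L$ be nonempty, compact and convex. By Dynkin's formula, $\fP(\Theta)$ contains the L\'evy processes with generator in $\Theta$. Write $(\cF_t)$ for the filtration of $Z$, and set
\[ \psi(z):=1-e^{-|z|^2},\qquad\psi_R(z):=\psi(z/R). \]
Constants $C$ may change from line to line but never depend on $h$.

\begin{lemma}\label{lem:basic}
We have $\sup_x\sA\psi_R(x)\to0$ as $R\to\infty$. For $P\in\fP(\Theta)$, $s\le t$ and $f\in C_b^\infty(\R^d)$,
\begin{align}
E_P[|Z_t-Z_s|\wedge1\,|\,\cF_s]&\le C(t-s)^{1/2},\label{eq:incr}\\
E_P[f(Z_t)\,|\,\cF_s]&\le f(Z_s)+(t-s)\sA f(Z_s)+C\|f\|_4(t-s)^{3/2}.\label{eq:onestep}
\end{align}
\end{lemma}
\begin{proof}
For a single $\ell$, the L\'evy--Khintchine formula and dominated convergence give $\sup_x|\ell(\psi_R(x+\cdot))|\to0$. As $\|\psi_R\|_3$ stays bounded and $\Theta$ is compact, the convergence is uniform on $\Theta$.

For fixed $w$, we have $E_P[\psi(Z_t-w)\,|\,\cF_s]\le\psi(Z_s-w)+C(t-s)$. Under a regular conditional distribution this holds for all $w$ simultaneously, by continuity in $w$. The choice $w=Z_s$ yields \eqref{eq:incr}, because $|z|^2\wedge1\le C\psi(z)$. Finally, $|\sA f(x)-\sA f(y)|\le C\|f\|_4(|x-y|\wedge1)$, so \eqref{eq:onestep} follows from \eqref{eq:incr} and the supermartingale property.
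\end{proof}

In the next four statements we assume that the Hausdorff distance $d_h$ between $\Theta_h$ and $\Theta$ tends to zero. Then
\begin{equation}\label{eq:consistent}
\|S_hf-f-h\sA f\|_\infty\le hd_h\|f\|_3\quad\text{for all }f\in C_b^\infty(\R^d).
\end{equation}

\begin{lemma}\label{lem:tight}
The sets $\cR_h$ are asymptotically compact, and all their limit points lie in $\fP(\Theta)$.
\end{lemma}
\begin{proof}
For a robust random walk $Y$ and any $\mathcal G_k$-measurable $w$, \eqref{eq:consistent} gives
\begin{equation}\label{eq:disc}
E[f(Y_{(k+1)h}-w)\,|\,\mathcal G_k]\le(f+h\sA f)(Y_{kh}-w)+hd_h\|f\|_3.
\end{equation}
With $f=\psi_R$, $R\ge1$ and $w=0$, optional stopping yields
\[ P\Big(\sup_{t\le T}|Y_t|\ge R\Big)\le CT\Big(\sup_x\sA\psi_R(x)+d_h\Big). \]
For bounded stopping times $\sigma\le\tau\le\sigma+\eps$, summing \eqref{eq:disc} with $f=\psi$ and $w=Y_\sigma$ over the steps between $\sigma$ and $\tau$ yields $E[\psi(Y_\tau-Y_\sigma)]\le C(\eps+h)$. Tightness follows from Aldous' criterion \cite[Theorem VI.4.5]{JS}.

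Let $P$ be a limit point. Take $s<t$, and let $\Phi\ge0$ be a bounded continuous function of finitely many coordinates up to time $s$. Assume that none of these times is a fixed discontinuity of $P$. As $\sA f$ is bounded and continuous, summing \eqref{eq:disc} and passing to the limit gives
\[ E_P\Big[\Phi\cdot\Big(f(Z_t)-f(Z_s)-\int_s^t\sA f(Z_r)\,dr\Big)\Big]\le0. \]
Only countably many times are excluded, so the supermartingale property follows by right continuity.
\end{proof}

The converse inclusion is the harder one, since a law in $\fP(\Theta)$ may depend on the past in any measurable way. Instead of discretizing such a law, we compare expectations.

\begin{lemma}\label{lem:key}
Let $H=F(Z_{t_1},\dots,Z_{t_j})$, where $0\le t_1<\dots<t_j$ and $F$ is bounded and Lipschitz. Then
\[ \sup_{P\in\fP(\Theta)}E_P[H]\le\sup_{P\in\cR_h}E_P[H]+o(1), \]
where $o(1)$ depends on $F$ only through its supremum norm and Lipschitz constant. Moreover, $\sup_{P\in\cR_h}E_P[f(x+Z_t)]=S_h^{\lfloor t/h\rfloor}f(x)$ for bounded Lipschitz $f$.
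\end{lemma}
\begin{proof}
Let $f$ be bounded by one and $1$-Lipschitz. The same is then true for $u_k:=S_h^kf$. Let $v_k:=u_k\ast\rho_\eps$, where $\rho_\eps$ is a standard mollifier supported in the ball of radius $\eps\le1$. Then $|v_k-u_k|\le\eps$ and $\|v_k\|_4\le C\eps^{-3}$. For every $\nu\in\cU_h$,
\[ \int v_k(x+y)\,\nu(dy)=\iint u_k(x-z+y)\,\nu(dy)\,\rho_\eps(z)\,dz\le v_{k+1}(x), \]
so that $S_hv_k\le v_{k+1}$. Together with \eqref{eq:onestep} and \eqref{eq:consistent}, this gives for $P\in\fP(\Theta)$ and $r\ge0$
\[ E_P[v_k(Z_{r+h})\,|\,\cF_r]\le v_{k+1}(Z_r)+Ch\eps^{-3}(d_h+\sqrt h). \]
Iterating, we obtain
\begin{equation}\label{eq:key}
E_P[f(Z_{r+nh})\,|\,\cF_r]\le S_h^nf(Z_r)+2\eps+Cnh\,\eps^{-3}(d_h+\sqrt h).
\end{equation}
With $\eps=(d_h+\sqrt h)^{1/4}$, the error tends to zero as long as $nh$ is bounded.

Replace each $t_i$ by $k_ih$, where $k_i:=\lfloor t_i/h\rfloor$. This does not change $H$ under $\cR_h$, and by \eqref{eq:incr} it changes $E_P[H]$ by $O(\sqrt h)$ for $P\in\fP(\Theta)$. With $k_0:=0$, $x_0:=0$ and $F_j:=F$, define
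\[ F_{i-1}(x_1,\dots,x_{i-1}):=\big(S_h^{k_i-k_{i-1}}F_i(x_1,\dots,x_{i-1},\cdot)\big)(x_{i-1}). \]
This recursion increases neither the supremum norm nor the Lipschitz constant with respect to $\max_i|x_i|$. Under a regular conditional distribution, \eqref{eq:key} applies to $F_i(x_1,\dots,x_{i-1},\cdot)$ for all values of the parameters simultaneously, by continuity. Backward induction thus gives $E_P[H]\le F_0+o(1)$ for $P\in\fP(\Theta)$.

It remains to note that $F_0=\sup_{\cR_h}E_P[H]$. The inequality `$\ge$' is immediate. For `$\le$', observe that in each step the integral to be maximized is Lipschitz in the past positions, uniformly in $\nu$. Hence an almost optimal $\nu\in\cU_h$ can be chosen as a Borel function of the past with countably many values, and this defines a robust random walk.
\end{proof}

\begin{proposition}\label{prop:conv}
The set $\fP(\Theta)$ is compact and $\cR_h\to\fP(\Theta)$.
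\end{proposition}
\begin{proof}
By Lemma \ref{lem:tight}, every subsequence has a further one along which $\cR_h$ converges to a compact set $K\subset\fP(\Theta)$. This set is convex, and it suffices to show that $K=\fP(\Theta)$.

By \eqref{eq:incr}, laws in $\fP(\Theta)$ have no fixed discontinuities. Hence the functions $H$ of Lemma \ref{lem:key} are almost surely continuous under these laws. They form a vector space $\mathcal H$, and $P\mapsto(E_P[H])_{H\in\mathcal H}$ is an affine, continuous injection of $\fP(\Theta)$ into $\R^{\mathcal H}$. If $P\in\fP(\Theta)\setminus K$, the Hahn--Banach theorem provides $H\in\mathcal H$ with
\[ E_P[H]>\max_{Q\in K}E_Q[H]\ge\limsup_h\sup_{Q\in\cR_h}E_Q[H]. \]
This contradicts Lemma \ref{lem:key}.
\end{proof}

\begin{proposition}\label{prop:semigroup}
Define $\sS(t)$ as in Theorem \ref{thm:FK}. For $f\in\BUC(\R^d)$, we have $S_h^{\lfloor t/h\rfloor}f\to\sS(t)f$ uniformly. The family $(\sS(t))_{t\ge0}$ is a strongly continuous, sublinear, monotone contraction semigroup on $\BUC(\R^d)$, and
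\begin{equation}\label{eq:gen}
\|\sS(t)f-f-t\sA f\|_\infty\le C\|f\|_4\,t^{3/2}\quad\text{for all }f\in C_b^\infty(\R^d).
\end{equation}
\end{proposition}
\begin{proof}
All operators involved are sublinear, monotone contractions which preserve moduli of continuity. We may therefore assume that $f$ is Lipschitz. Lemma \ref{lem:key} gives $\sS(t)f\le S_h^{\lfloor t/h\rfloor}f+o(1)$ uniformly. For the reverse inequality, take any $P_h\in\cR_h$. By Lemma \ref{lem:tight}, along a subsequence the laws of $Z_t$ under $P_h$ converge to its law under some $P\in\fP(\Theta)$. Weak convergence is uniform over the equi-Lipschitz family $\{f(x+\cdot):x\in\R^d\}$, which proves the first claim.

By \eqref{eq:consistent} and density, $\|S_hf-f\|_\infty\to0$. Hence the semigroup property follows from $S_h^{n+k}=S_h^nS_h^k$. The upper bound in \eqref{eq:gen} is \eqref{eq:onestep}. The lower bound follows from Dynkin's formula and \eqref{eq:incr}, applied to the L\'evy processes with generator in $\Theta$. Strong continuity follows from \eqref{eq:gen} by density.
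\end{proof}

We can now state the general limit theorem.

\begin{theorem}\label{thm:donsker}
For arbitrary nonempty sets $\cU_h$, the following are equivalent.
\begin{enumerate}[(i)]
\item The sets $\cR_h$ converge to a nonempty compact set of laws.
\item The sets $\Theta_h$ converge to a nonempty compact set $\Theta\subset\mathbb L$.
\end{enumerate}
In this case the limit in {\rm(i)} is $\fP(\Theta)$. Every nonempty compact convex $\Theta$ occurs, and $\fP(\Theta)$ determines $\Theta$.
\end{theorem}
\begin{proof}
A set $\Theta$ as in (ii) is convex, so (ii) implies (i) by Proposition \ref{prop:conv}. Given a compact convex $\Theta$, let $\cU_h$ consist of the laws at time $h$ of the L\'evy processes with generator in $\Theta$. If $\ell_h\to\ell$ in $\Theta$ and $\nu_h\in\cU_h$ belongs to $\ell_h$, then $\ell_{\nu_h,h}\to\ell$ by Lemma \ref{lem:classical}. By compactness, $\Theta_h\to\Theta$. By \eqref{eq:gen}, the set $\fP(\Theta)$ determines the support function $f\mapsto\sA f(0)$ of $\Theta$, and hence $\Theta$ by the Hahn--Banach theorem.

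Assume (i), and take $\nu_h\in\cU_h$. The walks with i.i.d.\ steps of law $\nu_h$ converge along a subsequence, and so do their marginals at some time $t>0$. By Lemma \ref{lem:classical}, applied with $h/t$ in place of $h$, the generators $\ell_{\nu_h,h}$ converge along that subsequence. Thus the sets $\{\ell_{\nu,h}:\nu\in\cU_h\}$ are asymptotically compact, and every subsequence has a further one along which they converge to a compact set. Along it, $\Theta_h$ converges to the closed convex hull $\Theta$ of this set, which is compact because $\mathbb L$ is complete. By the first part, $\fP(\Theta)$ is the limit in (i). Hence $\Theta$ does not depend on the subsequence, and (ii) follows.
\end{proof}

We return to the Wasserstein balls of the introduction, with $\delta<\infty$. Let $\ell_0$ be the generator of $L$, and let $\Theta$ be the set in Theorem \ref{thm:main}, or $\Theta:=\{\ell_0\}$ if $\delta=0$. Mixing the joint laws of two admissible pairs $(X,D)$ gives an admissible pair, so $\cU_h$ is convex. Therefore $\Theta$ is compact and convex, and $\Theta_h\to\Theta$, as soon as the following hold.
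\begin{itemize}
\item[(U)] Along any subsequence, any choice of $\nu_h\in\cU_h$ has a further subsequence along which $\ell_{\nu_h,h}$ converges to an element of $\Theta$.
\item[(L)] Every element of $\Theta$ is the limit of $\ell_{\nu_h,h}$ for some $\nu_h\in\cU_h$.
\end{itemize}
Statement (L) is trivial if $\delta=0$, and the set of generators attainable in (L) is closed. By Lemma \ref{lem:classical} we have $\ell_{\mu_h,h}\to\ell_0$, and in particular $E[|X|^2\wedge1]\le Ch$. For $\nu_h=\Law(X+D)$, we are thus left to study
\[ \Delta_h(f):=\ell_{\nu_h,h}(f)-\ell_{\mu_h,h}(f)=h^{-1}E[f(X+D)-f(X)] \]
for fixed $f\in C_b^\infty(\R^d)$. We abbreviate $H:=\nabla^2f(0)$.

\begin{lemma}\label{lem:local}
Statements {\rm(U)} and {\rm(L)} hold under {\rm(free)}, and under {\rm(mean)} and {\rm(mart)} if $p>2$.
\end{lemma}
\begin{proof}
Under (free), $D/h$ is bounded in $L^p$. Since
\[ |f(X+D)-f(X)-\nabla f(0)\cdot D|\le C|D|\big((|X|+|D|)\wedge1\big), \]
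H\"older's inequality gives $\Delta_h(f)=\nabla f(0)\cdot E[D]/h+o(1)$. This proves (U), and (L) follows by taking $D$ constant.

Now let $p>2$, $E[D]=0$ and $\eta_h:=D/\sqrt h$. Then $\limsup\|\eta_h\|_{L^p}\le\delta$, so the variables $|\eta_h|^2$ are uniformly integrable. Taylor's formula, with remainder $C|D|^2((|X|+|D|)\wedge1)$, gives
\begin{equation}\label{eq:taylor}
\Delta_h(f)=E\Big[\frac{\nabla f(X)-\nabla f(0)}{\sqrt h}\cdot\eta_h\Big]+\frac12E[\eta_h\cdot H\eta_h]+o(1).
\end{equation}
Under (mart) the first term vanishes. Along a subsequence $\Cov(\eta_h)\to A\ge0$ with $\tr A\le\delta^2$, which proves (U). Conversely, given such an $A$, choose a centered $\eta$, independent of $X$, with covariance $A$ and $|\eta|^2=\tr A$. For instance, let $\eta$ be a randomly signed eigenvector of $A$ of that length, selected with probability proportional to its eigenvalue. Then $D:=r_h\eta/\delta$ proves (L).

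Under (mean), pass to a subsequence along which $(X/\sqrt h,\eta_h)\to(\xi,\eta)$ in law. Then $E[\eta]=0$ and $\|\eta\|_{L^p}\le\delta$. The fraction in \eqref{eq:taylor} is bounded in $L^2$, and it differs from $HX/\sqrt h$ by a term which tends to zero in probability. As $p>2$, its product with $\eta_h$ is uniformly integrable. Hence
\[ \Delta_h(f)\to E[\eta\cdot H\xi]+\tfrac12E[\eta\cdot H\eta]=\tfrac12\tr\big(H(\Cov(\xi+\eta)-\Cov(\xi))\big). \]
Fatou's lemma gives $\Cov(\xi)\le\Sigma$, so the limit of $\ell_{\nu_h,h}$ is a L\'evy generator and (U) holds. For (L), given $(\xi,\eta)$, use Skorokhod's representation to realize $X$ on an extension of the same space with $X/\sqrt h\to\xi$ in probability, and take $D:=r_h\eta/\delta$.
\end{proof}

For $p\le2$ the variables $|D|^2/h$ are no longer uniformly integrable, and part of the budget can be spent on jumps. To keep track of it, we pass to the limit in the pair $(X,D)$.

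\begin{lemma}\label{lem:upper}
Statement {\rm(U)} holds under {\rm(mean)} and {\rm(mart)} if $p\le2$.
\end{lemma}
\begin{proof}
We have $E[D]=0$ and $E[|D|^p]\le(\delta^p+o(1))h$. By the von Bahr--Esseen inequality, the sums of $\lfloor1/h\rfloor$ independent copies of $D$ are bounded in $L^p$. Along a subsequence, the corresponding sums for $(X,D)$ therefore converge in law to $(L_1,M_1)$, where $(L,M)$ is a L\'evy process in $\R^{2d}$ and $E[M_1]=0$. Denote its generator by $\kappa$, its L\'evy measure by $N$, and its Gaussian covariance by
\[ \begin{pmatrix}\Sigma&\Gamma\\ \Gamma^\top&A\end{pmatrix}. \]
By Lemma \ref{lem:classical}, $h^{-1}E[g(X,D)-g(0)]\to\kappa(g)$ for all $g\in C_b^\infty(\R^{2d})$. In particular, $\ell_{\nu_h,h}$ converges to the generator of $L+M$. Its triplet $(a,\Sigma',\Pi')$ satisfies
\[ \Sigma'=\Sigma+\Gamma+\Gamma^\top+A,\qquad\mathcal B(\Sigma,\Sigma')^2\le\tr A,\qquad N\in\Cpl(\Pi,\Pi'). \]

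Let $\vartheta\colon[0,\infty)\to[0,\infty)$ be smooth and concave, equal to the identity near zero, and eventually constant. For $\eps,R>0$ put
\[ g(x,y):=R\,\vartheta\Big(\frac{(\eps^2+|y|^2)^{p/2}-\eps^p}{R}\Big). \]
Then $g\in C_b^\infty(\R^{2d})$ and $0\le g\le|y|^p$, so that
\[ \frac p2\,\eps^{p-2}\tr A+\int g\,dN=\kappa(g)\le\delta^p. \]
Let $R\to\infty$ and then $\eps\to0$. For $p=2$ we get $\tr A+\int|y|^2\,dN\le\delta^2$. For $p<2$ we get $\int|y|^p\,dN\le\delta^p$ and $A=0$, hence also $\Gamma=0$. This proves (U) under (mean). Note that $M=0$ if $\delta=0$.

Under (mart), let $g\in C_b^\infty(\R^d)$ with $g(0)=0$, and set $\chi_R(y):=R\chi(y/R)$. Since $E[g(X)D]=0$,
\[ |E[g(X)\chi_R(D)]|\le CE[|D|1_{\{|D|>R\}}]\le ChR^{1-p}. \]
Dividing by $h$ and passing to the limit gives $|\Gamma^\top\nabla g(0)+\int g(x)\chi_R(y)\,dN|\le CR^{1-p}$. The exponent conjugate to $p$ is at least two, so $(|x|\wedge1)|y|$ is $N$-integrable by H\"older's inequality. Letting $R\to\infty$, we find
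\[ \Gamma^\top\nabla g(0)+\int g(x)\,y\,N(dx,dy)=0. \]
The functions $g$ which vanish near zero show that $N$ is a martingale coupling. The integral then vanishes for all $g$, whence $\Gamma=0$ and $\Sigma'-\Sigma=A$.
\end{proof}

In the next two proofs we use the following reduction. Call the left hand side of the constraint in the table, raised to the power $p$ where this has not been done, the \emph{cost} of a generator $\ell'$. For $s\in(0,1)$, the generator $(1-s)\ell'+s\ell_0$ has at most $1-s$ times the cost of $\ell'$, and it satisfies the other conditions in the table. To see this, replace $N$ by $(1-s)N+s\,\Pi\otimes\delta_0$ and mix the joint Gaussian covariances in the same way. It therefore suffices to prove (L) for generators of cost strictly less than $\delta^p$.

\begin{lemma}\label{lem:lower}
Statement {\rm(L)} holds under {\rm(mean)} and {\rm(mart)} if $p\le2$.
\end{lemma}
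\begin{proof}
Let $\ell'\in\Theta$ have triplet $(a,\Sigma',\Pi')$ and cost less than $\delta^p$. We can choose $N\in\Cpl(\Pi,\Pi')$ and matrices $T,Q$ with
\begin{equation}\label{eq:cost}
\Sigma'=(I+T)\Sigma(I+T)^\top+QQ^\top,\qquad\tr(T\Sigma T^\top+QQ^\top)+\int|y|^p\,dN<\delta^p.
\end{equation}
For $p<2$, take $T=Q=0$. Under (mart), take $N$ to be a martingale coupling, $T=0$ and $QQ^\top=\Sigma'-\Sigma$. Under (mean) with $p=2$, obtain $T$ and $Q$ by regressing $G'-G$ on $G$ in an optimal Gaussian coupling. As the means agree,
\begin{equation}\label{eq:diff}
\ell'(f)-\ell_0(f)=\tfrac12\tr\big(H(\Sigma'-\Sigma)\big)+\int\big(f(x+y)-f(x)-\nabla f(0)\cdot y\big)\,N(dx,dy).
\end{equation}
The integrand is bounded by $C|y|((|x|+|y|)\wedge1)$, which is $N$-integrable.

Take $\eps>0$ with $\Pi(|x|=\eps)=0$. Let $N_1$ and $N_0$ be the restrictions of $N$ to $\{|x|>\eps\}$ and to $\{x=0,|y|>\eps\}$. Both are finite measures; denote their masses by $n_1$ and $n_0$. Replacing $N$ by $N_0+N_1$ in \eqref{eq:diff} defines a generator $\ell^\eps$, which corresponds to leaving the remaining jumps unchanged. By dominated convergence, $\ell^\eps\to\ell'$ as $\eps\to0$. So it suffices to attain $\ell^\eps$.

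(a) We first construct the jumps. On $\{|x|>\eps\}$, the measures $\mu_h/h$ converge weakly to $\Pi$. By Skorokhod's representation and gluing, conditionally on $\{|X|>\eps\}$ there is a pair $(\tilde X,J)$ of law $N_1/n_1$, such that $X-\tilde X\to0$ in conditional probability and $J$ is independent of $X$ given $\tilde X$. (If $n_1=0$, take $J=0$ on this event.) Conditionally on $\{|X|\le\eps\}$, let $J$ be independent of $X$: with probability $hn_0$ it is drawn from the second marginal of $N_0/n_0$, and otherwise it is zero. Then $P(J\neq0)\le Ch$, and
\[ h^{-1}E[J]\to\int y\,d(N_0+N_1),\qquad h^{-1}E[|J|^p]\to\int|y|^p\,d(N_0+N_1). \]
Put $c:=E[J]$ under (mean) and $c:=E[J\,|\,X]$ under (mart). In the second case $c=0$ on $\{|X|>\eps\}$. In both cases $|c|\le Ch$ and $E[c]=E[J]$.

(b) Next we construct the diffusive part. For every $\rho>0$ with $\Pi(|x|=\rho)=0$, we have $E[X1_{\{|X|\le\rho\}}]=O(h)$ and
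\[ h^{-1}E[XX^\top1_{\{|X|\le\rho\}}]\to\Sigma+\int_{\{|x|\le\rho\}}xx^\top\,\Pi(dx). \]
Hence, if $\rho_h\to0$ slowly enough, $U:=X1_{\{|X|\le\rho_h\}}$ satisfies $E[UU^\top]/h\to\Sigma$ and $|E[U]|\le h^{3/4}$ for small $h$. With a standard normal vector $\zeta$ independent of everything else, put
\[ V:=T(U-E[U])+\sqrt h\,Q\zeta,\qquad D:=V+J-c. \]

(c) We check that $D$ is admissible. By construction it satisfies (mean) or (mart), respectively. The term $c$ has $L^p$-norm $o(h^{1/p})$. If $p<2$, then $V=0$. If $p=2$, then $E[|V|^2]/h\to\tr(T\Sigma T^\top+QQ^\top)$ and $|E[V\cdot J]|\le C(\rho_h+h^{3/4})E[|J|]=o(h)$. In both cases \eqref{eq:cost} shows that $\|D\|_{L^p}\le r_h$ for small $h$.

(d) It remains to compute the limit of $\Delta_h(f)$. Write $\Delta_h(f)=I_1+I_2+I_3$, where
\begin{align*}
hI_1&:=E[f(X+V-c+J)-f(X+V-c)],\\
hI_2&:=E[f(X+V-c)-f(X+V)],\qquad hI_3:=E[f(X+V)-f(X)].
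\end{align*}
Deleting $V-c$ changes $I_1$ by at most $Ch^{-1}E[1_{\{J\ne0\}}(|V|+|c|)]=o(1)$. By (a), and since $X\to0$ in probability,
\[ I_1\to\int\big(f(x+y)-f(x)\big)\,d(N_0+N_1). \]
As $|c|\le Ch$ and $X+V\to0$ in probability,
\[ I_2=-\nabla f(0)\cdot E[J]/h+o(1)\to-\int\nabla f(0)\cdot y\,d(N_0+N_1). \]
Finally, $E[V]=0$ and Taylor's formula give
\[ hI_3=E[(\nabla f(X)-\nabla f(0))\cdot V]+\tfrac12E[V\cdot HV]+O\big(E[|V|^2((|X|+|V|)\wedge1)]\big). \]
The remainder is $o(h)$, because $|V|^2\le C(|U|^2+h^{3/2}+h|\zeta|^2)$, because $|X|\le\rho_h$ on $\{U\ne0\}$, and because $\zeta$ is independent of $X$. In the first term, $\zeta$ contributes zero and $E[U]$ contributes $O(h^{3/4}h^{1/2})$. What is left equals $E[HU\cdot TU]+O(\rho_hh)$. Therefore
\[ I_3\to\tr(HT\Sigma)+\tfrac12\tr\big(H(T\Sigma T^\top+QQ^\top)\big)=\tfrac12\tr\big(H(\Sigma'-\Sigma)\big). \]
Altogether $\Delta_h(f)\to\ell^\eps(f)-\ell_0(f)$, as required.
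\end{proof}

\begin{lemma}\label{lem:mom}
Statements {\rm(U)} and {\rm(L)} hold under {\rm(mom)}.
\end{lemma}
\begin{proof}
Let $M$ be a L\'evy process with L\'evy measure $\Pi_M$ and finite $p$-th moment, where $p>2$. We use the known relation (cf.\ \cite{FL})
\begin{equation}\label{eq:smalltime}
h^{-1}E[|M_h|^p]\to\int|y|^p\,\Pi_M(dy).
\end{equation}
To verify it, note that the generator of $M$ applied to the $C^2$ function $|\cdot|^p$ is continuous, is bounded by $C(1+|x|^p)$, and equals the right hand side at zero. Since $E[\sup_{t\le1}|M_t|^p]<\infty$ by \cite[Theorem 25.18]{sato}, Dynkin's formula and dominated convergence apply.

For (U), \eqref{eq:smalltime} gives $E[|X+D|^p]\le Ch$. The sum of $\lfloor1/h\rfloor$ independent copies of $X+D$ has the same moments up to order $m$ as $L_{h\lfloor1/h\rfloor}$. By Rosenthal's inequality these sums are bounded in $L^p$. Along a subsequence, the sums for $(X,D)$ thus converge in law to $(L_1,M_1)$ for a L\'evy process $(L,M)$, and $\ell_{\nu_h,h}$ converges to the generator of $L':=L+M$. As $m<p$, the moments of $L'_1$ and $L_1$ agree up to order $m$. The L\'evy measure $N$ of $(L,M)$ lies in $\Cpl(\Pi,\Pi')$. Testing with functions $0\le g(y)\le|y|^p$ which vanish near zero gives $\int|y|^p\,dN\le\delta^p$. If $\delta=0$, then $\Pi'=\Pi$, and the first two moments force $L'$ to have generator $\ell_0$.

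For (L), let $\ell'\in\Theta$ and $N\in\Cpl(\Pi,\Pi')$ with $\int|y|^p\,dN<\delta^p$. Choose a L\'evy process $(L,M)$ with L\'evy measure $N$, whose drift and Gaussian part are such that $L$ and $L':=L+M$ have generators $\ell_0$ and $\ell'$. Cumulants are linear in time, so $L'_h$ and $L_h$ have the same moments up to order $m$. By \eqref{eq:smalltime}, $\|M_h\|_{L^p}\le r_h$ for small $h$. Hence $\nu_h:=\Law(L'_h)\in\cU_h$, and $\ell_{\nu_h,h}\to\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:local}--\ref{lem:mom} show that $\Theta_h\to\Theta$ if $\delta<\infty$. Part (a) now follows from Theorem \ref{thm:donsker}. So does part (b), because $\fP(\{\ell_0\})$ is defined by the martingale problem for $L$, which has a unique solution.

For (c), fix $x,y\in\R^d$ and $0<s<t$. Use $D=0$ up to time $t-s$, and let $v:=y-x-Y_{t-s}$. The laws of $v$ are tight. If $v\neq0$, choose the subsequent displacements independently of the baseline steps as follows, and stop them once their sum equals $v$. Put $j:=\lceil|v|/r_h\rceil$.
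\begin{itemize}
\item Under (free), take $D=v/j$.
\item Under (mean) or (mart) with $p\ge2$, take $D=\pm v/j$ with equal probabilities.
\item Under (mean) or (mart) with $p<2$, take $D=\pm v$ with probability $\frac12\min\{1,r_h^p/|v|^p\}$ each, and $D=0$ otherwise.
\end{itemize}
These choices are admissible. Uniformly for bounded $v$, we have $jh\to0$ in the first case and $j^2h\to0$ in the second. In the third case, the expected number of available nonzero steps tends to infinity. By recurrence of the simple random walk, in each case the sum reaches $v$ before time $t$ with probability tending to one. Hence $\liminf_hS_h^{\lfloor t/h\rfloor}f(x)\ge E[f(y+L_s)]$. Let $s\to0$ and take the supremum over $y$. The reverse inequality is trivial.
\end{proof}

We finish with the equation. A function $w\in\BUC([0,\infty)\times\R^d)$ is a \emph{viscosity subsolution} of \eqref{eq:pde} if $w(0,\cdot)\le f$ and the following holds. Whenever $I\subset(0,\infty)$ is an open interval, $\phi\in C_b^\infty(I\times\R^d)$, and $w-\phi$ attains its maximum over $I\times\R^d$ at $(t,x)$, we have $\partial_t\phi(t,x)\le\sA\phi(t,\cdot)(x)$. Supersolutions are defined with minima and reversed inequalities, and a solution is both. Theorem \ref{thm:FK} is a consequence of Proposition \ref{prop:semigroup} and the next result.

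\begin{theorem}\label{thm:pde}
Let $\Theta\subset\mathbb L$ be nonempty, compact and convex, and let $f\in\BUC(\R^d)$. Then $u(t,x):=\sS(t)f(x)$ is the unique viscosity solution of \eqref{eq:pde}.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:donsker}, Proposition \ref{prop:semigroup} applies to $\Theta$. In particular $u\in\BUC([0,\infty)\times\R^d)$. If $\phi\ge u$ with equality at $(t,x)$, then \eqref{eq:gen} gives, for small $s>0$,
\[ \phi(t,x)\le\sS(s)\phi(t-s,\cdot)(x)=\phi(t-s,x)+s\sA\phi(t-s,\cdot)(x)+O(s^{3/2}). \]
Hence $u$ is a subsolution. Reversing the inequalities shows that it is a supersolution.

Next we compare with smooth functions. Let $w$ be a subsolution, and let $v\in C_b^\infty([s,\infty)\times\R^d)$ satisfy $\partial_tv\ge\sA v$ and $v(s,\cdot)\ge w(s,\cdot)$. We claim that $v\ge w$ after time $s$. Otherwise $w(t_0,x_0)>v(t_0,x_0)$ for some $t_0>s$. Take $T>t_0$ and $K>\sup(w-v)$, and set
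\[ \phi(t,x):=v(t,x)+\frac{\eps}{T-t}+K\psi_R(x-x_0). \]
For small $\eps>0$ and every $R$, the function $w-\phi$ attains a positive maximum in $(s,T)\times\R^d$. By sublinearity of $\sA$, at that point $\eps/T^2\le K\sup_x\sA\psi_R(x)$. This contradicts Lemma \ref{lem:basic} for large $R$. If the two penalty terms are subtracted instead, the same argument shows that a supersolution $w$ dominates every smooth $v$ with $v(s,\cdot)\le w(s,\cdot)$ which solves the linear equation of some $\ell\in\Theta$.

Let $(P^\ell_t)$ be the linear semigroup of $\ell\in\Theta$. We have $u(t+s,\cdot)\ge P^\ell_su(t,\cdot)$, and this inequality is preserved when $u$ is mollified in space and forward in time. The mollified function $v$ therefore satisfies $\partial_tv\ge\sA v$. As it can be taken uniformly close to $u$, every subsolution lies below $u$.

Finally, let $w$ be a supersolution. Approximating $w(s,\cdot)$ uniformly from below by smooth functions, we obtain $w(s+h,\cdot)\ge P_h^\ell w(s,\cdot)$ for all $\ell\in\Theta$. Hence $w(nh,\cdot)\ge S_h^nf$, where $S_h:=\sup_{\ell\in\Theta}P_h^\ell$ belongs to the sets $\cU_h$ constructed in the proof of Theorem \ref{thm:donsker}. Proposition \ref{prop:semigroup} yields $w\ge u$.
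\end{proof}

\end{document}
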